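\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\lct}{lct}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary bound for exponential sums modulo $p^m$]{An elementary proof of Nguyen's uniform bound for exponential sums modulo $p^m$}
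\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial of degree $d>1$ in $n$ variables over the integers of a number field, whose leading form has a critical locus of dimension $s$. K.~H.~Nguyen proved Igusa's conjecture for the exponential sums of $f$ with exponent $(n-s)/(2(d-1))$, by means of resolution of singularities, jet schemes, motivic integration and the estimates of Deligne and Katz. We give a short proof that needs none of these tools. It rests on an inequality of P\'olya type: a $p$-adic set on which every monomial is close to a polynomial of lower degree has small measure. The constant we obtain depends only on $n-s$, and the same argument covers the small primes with no loss in the exponent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a number field with ring of integers $\cO_K$, and let $f\in\cO_K[x_1,\dots,x_n]$ have degree $d>1$. Write $f_d$ for the leading form of $f$, and $s=s(f)$ for the dimension of the cone $\{x\in\overline K^n\mid \grad f_d(x)=0\}$. Thus $0\leq s\leq n-1$. Over finite fields, the exponential sums of $f$ are governed by a theorem of Deligne.

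\begin{thm}[{\cite[Th\'eor\`eme 8.4]{Deligne}}]\label{deligne}
Let $g\in\FF_q[t_1,\dots,t_r]$ have degree $d$ prime to $q$, and suppose that its leading form has no non-zero critical point over $\overline\FF_q$. Then $|\sum_{t\in\FF_q^r}\psi(g(t))|\leq (d-1)^rq^{r/2}$ for every non-trivial additive character $\psi$ of $\FF_q$.
\end{thm}

Igusa's conjecture \cite{Igusa,CMN} asks for bounds modulo $p^m$ that are uniform in both $p$ and $m$. Such bounds are conveniently stated over local fields. A \emph{local field over $\cO_K$} is a finite extension $L$ of some $\QQ_p$ or $\FF_p((T))$, together with a ring homomorphism $\cO_K\to L$. Let $\cO_L$ be its valuation ring, which contains the image of $\cO_K$. Let $\varpi_L$ be a uniformizer, $k_L$ the residue field and $q_L=\#k_L$. The \emph{conductor} $m_\psi$ of a non-trivial additive character $\psi$ of $L$ is the least $m$ such that $\psi$ is trivial on $\varpi_L^m\cO_L$. For $Y\subset k_L^n$, put
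\[
E_f(Y,\psi)=\int_{\{x\in\cO_L^n\mid \overline x\in Y\}}\psi(f(x))\,|dx|,
\]
where $\overline x$ is the reduction of $x$ and the Haar measure gives $\cO_L^n$ volume $1$. For a subscheme $Y$ of $\mathbb A^n_{\cO_K}$, one uses the set $Y(k_L)$.

Cluckers and Nguyen \cite{CN} conjectured that the complete sums decay with exponent $(n-s)/d$, up to an $\varepsilon$. The recent survey \cite{Cluckers} records this as open. The main theorem of Nguyen's paper \cite{Nguyen} establishes, for every $f$, the exponent
\[
\sigma:=\frac{n-s}{2(d-1)}.
\]
We give an elementary proof of that theorem, in the following stronger form.

\begin{thmA}
There are a positive integer $N$, depending only on $f_d$, and a constant $C_{n-s}$, depending only on $n-s$, with the following property. If $L$ is a local field over $\cO_K$ in which $N\neq0$, if $Y$ is any subset of $k_L^n$, and if $\psi$ is an additive character of $L$ with $m_\psi\geq2$, then
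\[
|E_f(Y,\psi)|\leq C_{n-s}\,|N|_L^{-2\sigma}\,q_L^{-m_\psi\sigma}.
\]
In particular, $|E_f(Y,\psi)|\leq C_{n-s}\,q_L^{-m_\psi\sigma}$ whenever $k_L$ has characteristic greater than $N$.
\end{thmA}

Here $|\varpi_L|_L=q_L^{-1}$. The last assertion contains \cite[Theorem A]{Nguyen}. There $Y$ is a subscheme, the excluded primes may depend on $f$ and $Y$, and the constant may depend on $n$, $d$ and the complexity of $Y$.

The proof in \cite{Nguyen} transfers the problem to positive characteristic and applies Katz's estimate \cite{Katz} on jet spaces, with singular loci bounded through log canonical thresholds. Motivic integration and resolutions in families then lead from points to subschemes, and a further argument removes a factor $m_\psi^{n-1}$. We know of no other proof. Later work gives bounds in terms of oscillation indexes \cite{NguyenLW} and treats a class of weighted homogeneous polynomials \cite{NY}. It also relies on resolutions of singularities.

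Our proof has three steps. First, stationary phase bounds $E_f(Y,\psi)$ in terms of the measure of the sets where $\grad f\equiv0\bmod\varpi_L^l$, for $l$ near $m_\psi/2$ (Lemma \ref{phase}). Second, we cut such a set into slices of dimension $n-s$. On a slice, the Nullstellensatz shows that every monomial of high degree is very close to a polynomial of lower degree (Corollary \ref{congruences}). Third, any set with this approximation property has small measure (Proposition \ref{polya}). This is the main point, and it is proved by estimating in two ways the volume of the set of polynomials of degree at most $D$ that are bounded by $1$ on the given set.

Since Theorem A includes the small primes, it also gives a bound for arbitrary moduli. Let $K'$ be a finite extension of $K$, and let $I$ be a non-zero ideal of $\cO_{K'}$ with $\omega(I)$ distinct prime factors. Call an additive character $\psi$ of $\cO_{K'}/I$ \emph{primitive} if its kernel contains no non-zero ideal; an injective character is primitive. Write $E_f(\psi)$ for the mean of $\psi(f(x))$ over $(\cO_{K'}/I)^n$.

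\begin{thmB}
Let $C=\max\{C_{n-s},(d-1)^{n-s}\}$. There is a constant $c_{f,K'}$ such that, for all $I$ and all primitive $\psi$,
\[
|E_f(\psi)|\leq c_{f,K'}\,C^{\omega(I)}\,|\cO_{K'}/I|^{-\sigma}.
\]
Hence $|E_f(\psi)|\leq c_{f,K',\varepsilon}\,|\cO_{K'}/I|^{-\sigma+\varepsilon}$ for every $\varepsilon>0$.
\end{thmB}

This contains \cite[Theorem C]{Nguyen}. We use Theorem \ref{deligne} only here, for the primes that divide $I$ exactly once. In \cite{Nguyen} the small primes are treated by a separate theorem involving $\lct((f)+J_f^2)$, where $J_f$ is the Jacobian ideal. We neither use nor reprove that theorem.

Several of our ideas have earlier sources. The stationary phase computation is classical; see \cite[Section 12.3]{IK}. Slicing and the Jacobian ideal are central in \cite{Nguyen}, and our estimate \eqref{critical} is a quantitative form of the inequality $\lct(J_f)\geq(n-s)/(d-1)$ used there. Lemma \ref{onevariable} is a non-Archimedean form of P\'olya's inequality between length and capacity. For related estimates, see \cite{BJZ} over $\RR$ and $\CC$, and \cite{GH} over local fields of positive characteristic. The two estimates of a volume come from the theory of the transfinite diameter and sectional capacity \cite{Zaharjuta,RLV,WN}, and transfinite diameters of polynomial preimages are computed in \cite{BC,DR}. The induction in Lemma \ref{shadow} is modelled on the description of lexicographic standard monomials of finite sets \cite{CM,FRR}. Leading monomials of high powers of an ideal were used to bound log canonical thresholds in \cite{dFEM}. We have not found Proposition \ref{polya} in the literature. No result of the works cited in this paragraph is assumed below.

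\section{Preliminaries}\label{sec:prelim}

\subsection{Local fields}
In Sections \ref{sec:prelim} and \ref{sec:volume}, $L$ is an arbitrary non-Archimedean local field. We abbreviate $\cO=\cO_L$, $\varpi=\varpi_L$ and $q=q_L$, and we extend $|\cdot|_L$ to $\overline L$. We write $\vol$ for the Haar measure on $L^r$ with $\vol(\cO^r)=1$, and $\Leb$ for Lebesgue measure on $\RR^r$. The letter $e$ denotes the base of the natural logarithm, and $\NN=\{0,1,2,\dots\}$. By the ultrametric inequality,
\begin{equation}\label{diameter}
\text{a measurable subset of $L$ of diameter at most $\rho$ has measure at most $\rho$.}
\end{equation}
For a compact open set $S\subset\cO^r$ and $h\in L[t_1,\dots,t_r]$, put $\|h\|_S=\max_{t\in S}|h(t)|_L$, with $\|h\|_\emptyset=0$.

\begin{lem}\label{onevariable}
If $T\subset\cO$ is non-empty, compact and open, and $h\in L[t]$ is monic of degree $a$ in one variable, then $\|h\|_T\geq(\vol(T)/e)^a$.
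\end{lem}

\begin{proof}
Put $v=\vol(T)$. For $\theta\in\overline L$, \eqref{diameter} gives
\[
\int_T\log\frac{v}{|t-\theta|_L}\,|dt|\leq\int_0^\infty\vol\{t\in L\mid |t-\theta|_L\leq ve^{-y}\}\,dy\leq v.
\]
So the mean of $\log|t-\theta|_L$ over $T$ is at least $\log(v/e)$. Now sum over the roots $\theta$ of $h$.
\end{proof}

\subsection{Exponential sums and critical points}
For $f\in\cO[x_1,\dots,x_n]$ and $l\geq1$, put
\[
X_l=\{x\in\cO^n\mid\grad f(x)\equiv0\bmod\varpi^l\},\qquad V_l=\vol(X_l).
\]

\begin{lem}\label{phase}
Let $Y\subset k_L^n$, let $\psi$ have conductor $m\geq2$, and put $l=\lfloor m/2\rfloor$. Then $|E_f(Y,\psi)|\leq V_l$. If $q$ is odd, then $|E_f(Y,\psi)|\leq(V_lV_{m-l})^{1/2}$.
\end{lem}

\begin{proof}
Let $W=\{x\in\cO^n\mid\overline x\in Y\}$. For $y\in\cO^n$, translation by $\varpi^{m-l}y$ preserves $W$, and
\[
f(x+\varpi^{m-l}y)\equiv f(x)+\varpi^{m-l}\grad f(x)\cdot y\mod\varpi^m.
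\]
Averaging over $y$ gives $E_f(Y,\psi)=\int_{W\cap X_l}\psi(f(x))\,|dx|$. This proves the first bound, and also the second if $m$ is even.

Let $m=2l+1$ and let $q$ be odd. The set $W\cap X_l$ is a disjoint union of balls $B=a+\varpi^l\cO^n$. For such a ball, let $H$ be the Hessian matrix of $f$ at $a$, and put
\[
Q(y)=\varpi^{-l}\grad f(a)\cdot y+\tfrac12\,y\cdot Hy\in\cO[y].
\]
Since $l\geq1$, Taylor's formula gives
\begin{align*}
f(a+\varpi^ly)&\equiv f(a)+\varpi^{2l}Q(y)\mod\varpi^m,\\
\grad f(a+\varpi^ly)&\equiv\varpi^l\grad Q(y)\mod\varpi^{l+1}.
\end{align*}
For the non-trivial character $\chi(\overline z)=\psi(\varpi^{2l}z)$ of $k_L$ we have
\[
\Big|q^{-n}\sum_{y\in k_L^n}\chi(\overline Q(y))\Big|^2=q^{-n}\,\#\{y\in k_L^n\mid\grad\overline Q(y)=0\}.
\]
Indeed, diagonalizing the quadratic part reduces this to $\overline Q=by+cy^2$ in one variable. Then both sides equal $q^{-1}$ if $c\neq0$, equal $0$ if $c=0\neq b$, and equal $1$ if $b=c=0$. Therefore
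\[
\Big|\int_B\psi(f(x))\,|dx|\Big|=\vol(B)^{1/2}\vol(B\cap X_{l+1})^{1/2}.
\]
Sum over $B$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Uniform bound for polynomial congruences modulo $p^m$}\label{sec:volume}

Fix $r\geq1$, write $t=(t_1,\dots,t_r)$, and put $|\alpha|=\alpha_1+\dots+\alpha_r$ for $\alpha\in\NN^r$. \emph{Degree} means total degree. \emph{Leading terms} are taken in the lexicographic order with $t_1>\dots>t_r$. We first replace a subset of $\cO^r$ by a subset of $\RR^r$.

\begin{defn}
For a compact open set $S\subset\cO^r$, let $\Omega(S)$ be the set of $u\in[0,1]^r$ such that
\[
|c|_L\,u^\alpha\leq\|h\|_S
\]
for every non-zero $h\in L[t]$, where $ct^\alpha$ is the leading term of $h$. Each of these conditions is closed, so $\Omega(S)$ is compact.
\end{defn}

\begin{lem}\label{shadow}
We have $\vol(S)\leq e^r\Leb(\Omega(S))$.
\end{lem}

\begin{proof}
We may assume $S\neq\emptyset$, and we use induction on $r$. If $r=1$, then $\Omega(S)\supset[0,\vol(S)/e]$ by Lemma \ref{onevariable}.

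Let $r>1$ and write $t=(t',t_r)$. For $\tau\in\cO$ and $u'\in[0,1]^{r-1}$, put
\[
S_\tau=\{t'\mid(t',\tau)\in S\},\qquad T(u')=\{\tau\in\cO\mid u'\in\Omega(S_\tau)\}.
\]
The slice $S_\tau$ is locally constant in $\tau$, so $T(u')$ is compact and open. We claim that $(u',w)\in\Omega(S)$ whenever $0<w\leq\vol(T(u'))/e$.

By scaling, it suffices to test polynomials $h$ with leading term $(t')^\beta t_r^a$. The coefficient of $(t')^\beta$ in such an $h$ is a monic polynomial $h_0(t_r)$ of degree $a$. Lemma \ref{onevariable} provides $\tau\in T(u')$ with $|h_0(\tau)|_L\geq w^a>0$. Then $h(t',\tau)$ has leading term $h_0(\tau)(t')^\beta$. Since $u'\in\Omega(S_\tau)$,
\[
\|h\|_S\geq\|h(\cdot,\tau)\|_{S_\tau}\geq(u')^\beta w^a,
\]
which proves the claim. Fubini's theorem and the induction hypothesis now give
\[
e\Leb(\Omega(S))\geq\int_{[0,1]^{r-1}}\vol(T(u'))\,du'=\int_\cO\Leb(\Omega(S_\tau))\,|d\tau|\geq e^{1-r}\vol(S).\qedhere
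\]
\end{proof}

To define the constant of Theorem A, let $\Delta=\{\xi\in\RR_{\geq0}^r\mid\xi_1+\dots+\xi_r\leq1\}$, so that $\int_\Delta\xi_i\,d\xi=1/(r+1)!$. Put
\[
\nu(y)=\frac{(r+1)!}{2}\int_\Delta|\xi\cdot y|\,d\xi,\qquad C_r=e^r\int_{\RR^r}e^{-\nu(y)}\,dy.
\]
The function $\nu$ is a norm on $\RR^r$, so $C_r$ is finite.

\begin{prop}\label{polya}
Let $S\subset\cO^r$ be compact and open, and let $A,\delta>0$. Suppose that for every $\alpha\in\NN^r$ there is a polynomial
\[
P_\alpha=t^\alpha+(\text{terms of degree less than }|\alpha|)\in L[t]\qquad\text{with}\qquad\|P_\alpha\|_S\leq A\delta^{|\alpha|}.
\]
Then $\vol(S)\leq C_r\delta^r$.
\end{prop}

\begin{proof}
Assume $S\neq\emptyset$, so that $\|\cdot\|_S$ is an ultrametric norm on $L[t]$ with values in $|L|_L$. Choose $v\in\Omega(S)$ with $v_1\cdots v_r$ maximal. By Lemma \ref{shadow}, all $v_i$ are positive. Let $u$ be any point of $\Omega(S)$ with positive coordinates. For $D\geq1$ we estimate the volume of the compact $\cO$-module
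\[
\Lambda=\{h\in L[t]\mid\deg h\leq D,\ \|h\|_S\leq1\},
\]
using the coefficients of $h$ as coordinates.

The linear map $(c_\alpha)_{|\alpha|\leq D}\mapsto\sum c_\alpha P_\alpha$ is unitriangular when monomials are ordered by degree, so it preserves volume. It sends the box $|c_\alpha|_L\leq\|P_\alpha\|_S^{-1}$ into $\Lambda$. Hence
\begin{equation}\label{lower}
\vol(\Lambda)\geq\prod_{|\alpha|\leq D}\|P_\alpha\|_S^{-1}\geq\prod_{|\alpha|\leq D}\big(A\delta^{|\alpha|}\big)^{-1}.
\end{equation}

Suppose next that two elements of $\Lambda$ have the same coefficients at all monomials lexicographically larger than $t^\alpha$. Their difference lies in $\Lambda$, and its coefficient $c$ at $t^\alpha$ is either zero or leading. Thus $|c|_L\max(u^\alpha,v^\alpha)\leq1$. So once the coefficients of the larger monomials are fixed, that of $t^\alpha$ is confined to a set of diameter at most $\max(u^\alpha,v^\alpha)^{-1}$. By \eqref{diameter} and Fubini's theorem,
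\begin{equation}\label{upper}
\vol(\Lambda)\leq\prod_{|\alpha|\leq D}\max(u^\alpha,v^\alpha)^{-1}.
\end{equation}

Write $u_i=\delta e^{y_i}$ and $v_i=\delta e^{z_i}$. Comparing \eqref{lower} with \eqref{upper} and taking logarithms, we find
\[
\sum_{|\alpha|\leq D}\max(\alpha\cdot y,\alpha\cdot z)\leq\binom{D+r}{r}\log A.
\]
After division by $D^{r+1}$ the left side is a Riemann sum, and letting $D\to\infty$ gives
\[
\int_\Delta\max(\xi\cdot y,\xi\cdot z)\,d\xi\leq0.
\]
By the identity $2\max(a,b)=a+b+|a-b|$, this says that $\sum y_i+\sum z_i+2\nu(y-z)\leq0$. The choice of $v$ gives $\sum y_i\leq\sum z_i$, and therefore
\[
y_1+\dots+y_r\leq-\nu(y-z).
\]
Here $z$ is fixed, and the inequality holds for almost every $u\in\Omega(S)$. As $du=\delta^re^{y_1+\dots+y_r}dy$, Lemma \ref{shadow} yields
\[
\vol(S)\leq e^r\Leb(\Omega(S))\leq e^r\delta^r\int_{\RR^r}e^{-\nu(y-z)}\,dy=C_r\delta^r.\qedhere
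\]
\end{proof}

The bound does not involve $A$. For this reason the next estimate is independent of the degree $b$, which will come from the Nullstellensatz.

\begin{cor}\label{congruences}
Let $b\geq a\geq1$ be integers and let $0\neq N_0\in\cO$. Let $g_1,\dots,g_n\in\cO[t]$ have degree at most $a$, and let $G_j$ be the part of degree $a$ of $g_j$. Suppose that $N_0t^\gamma$ lies in the ideal $(G_1,\dots,G_n)$ of $\cO[t]$ whenever $|\gamma|=b$. Then, for every $l\geq1$,
\[
\vol\{t\in\cO^r\mid g_1(t)\equiv\dots\equiv g_n(t)\equiv0\bmod\varpi^l\}\leq C_r\big(q^{-l}/|N_0|_L\big)^{r/a}.
\]
\end{cor}

\begin{proof}
Call the set $S$, and define $\delta>0$ by $\delta^a=q^{-l}/|N_0|_L$. If $h\in\cO[t]$ is a form of degree at least $b$, then $N_0h=\sum_jh_jG_j$ with forms $h_j\in\cO[t]$ of degree $\deg h-a$. Given $\alpha$, let $\kappa\geq0$ be the least integer with $|\alpha|-\kappa a<b$. Since $b\geq a$, we have $|\alpha|-\kappa a\geq0$. Applying the preceding decomposition $\kappa$ times gives
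\[
N_0^\kappa t^\alpha=\sum_{\beta\in\NN^n,\ |\beta|=\kappa}h_\beta\,G_1^{\beta_1}\cdots G_n^{\beta_n},
\]
with forms $h_\beta\in\cO[t]$ of degree $|\alpha|-\kappa a$. Put $P_\alpha=N_0^{-\kappa}\sum_\beta h_\beta\,g_1^{\beta_1}\cdots g_n^{\beta_n}$. Then $P_\alpha-t^\alpha$ has degree less than $|\alpha|$, and
\[
\|P_\alpha\|_S\leq|N_0|_L^{-\kappa}q^{-l\kappa}=\delta^{\kappa a}\leq\max(1,\delta^{-b})\,\delta^{|\alpha|}.
\]
Now apply Proposition \ref{polya}.
\end{proof}

\section{Exponential sums modulo $p^m$ for all $p$, and modulo ideals}\label{sec:proofs}

We return to the polynomial $f\in\cO_K[x_1,\dots,x_n]$ and put $r=n-s\geq1$, so that $2\sigma=r/(d-1)$.

\begin{proof}[Proof of Theorem A]
The critical locus of $f_d$ is a cone of dimension $s$, so a general linear subspace of dimension $r$ meets it only at the origin. Integer matrices are Zariski dense. We can therefore choose $U\in\ZZ^{n\times r}$ such that the forms
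\[
G_j(t)=\frac{\partial f_d}{\partial x_j}(Ut),\qquad 1\leq j\leq n,
\]
have no common zero in $\overline K^r\setminus\{0\}$. By the Nullstellensatz, the ideal they generate in $K[t]$ contains all monomials of some degree $b\geq d-1$. Clearing denominators gives a positive integer $N_0$ such that $N_0t^\gamma\in(G_1,\dots,G_n)\cO_K[t]$ whenever $|\gamma|=b$. Put $N=2N_0$. These choices involve only $f_d$.

Let $L$ be a local field over $\cO_K$ in which $N\neq0$, and use the notation of Section \ref{sec:prelim}. For every $x\in\cO^n$, the polynomial $g_j(t)=\frac{\partial f}{\partial x_j}(x+Ut)\in\cO[t]$ has degree at most $d-1$, and its part of degree $d-1$ is $G_j$. Translation invariance of the Haar measure and Corollary \ref{congruences} give, for all $l\geq1$,
\begin{equation}\label{critical}
V_l=\int_{\cO^n}\vol\{t\in\cO^r\mid x+Ut\in X_l\}\,|dx|\leq C_r\big(q^{-l}/|N_0|_L\big)^{2\sigma}.
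\end{equation}

Now put $m=m_\psi$ and $l=\lfloor m/2\rfloor$. If $q$ is odd, then $|N_0|_L=|N|_L$, and Lemma \ref{phase} gives
\[
|E_f(Y,\psi)|\leq(V_lV_{m-l})^{1/2}\leq C_r|N|_L^{-2\sigma}q^{-m\sigma}.
\]
If $q$ is even, then $q\leq|2|_L^{-1}$, so $q^{-l}/|N_0|_L\leq q^{-m/2}/|N|_L$. The same bound then follows from $|E_f(Y,\psi)|\leq V_l$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By the Chinese remainder theorem, $E_f(\psi)=\prod_{\mathfrak p^m\| I}E_f(\psi_{\mathfrak p})$, where $\psi_{\mathfrak p}$ is a primitive character of $\cO_{K'}/\mathfrak p^m$. Let $L$ be the completion of $K'$ at $\mathfrak p$, and let $q=q_L$. The character of $\cO_L$ defined by $\psi_{\mathfrak p}$ extends to a character of $L$ of conductor $m$. So for $m\geq2$, Theorem A with $Y=k_L^n$ gives $|E_f(\psi_{\mathfrak p})|\leq C|N|_L^{-2\sigma}q^{-m\sigma}$.

For $m=1$, use Bertini's theorem to choose $U\in\ZZ^{n\times r}$ such that $f_d(Ut)$ has no non-zero critical point over $\overline K$. This property persists modulo all $\mathfrak p$ outside a finite set $\Sigma$, which we enlarge to contain the divisors of $dN$. For $\mathfrak p\notin\Sigma$, apply Theorem \ref{deligne} to $t\mapsto f(x+Ut)$ and average over $x\in k_L^n$. This gives
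\[
|E_f(\psi_{\mathfrak p})|\leq(d-1)^rq^{-r/2}\leq Cq^{-\sigma}.
\]
For $\mathfrak p\in\Sigma$ and $m=1$, use the trivial bound $1$.

Multiplying these estimates proves the first assertion, with $c_{f,K'}$ the product of the numbers $q_L^\sigma|N|_L^{-2\sigma}$ over $\mathfrak p\in\Sigma$. The second follows because $C\leq|\cO_{K'}/\mathfrak p|^\varepsilon$ for all but finitely many $\mathfrak p$.
\end{proof}

\begin{rem}
The exponent in \eqref{critical} is optimal. If $f$ is homogeneous and $s=0$, then $X_l$ contains $\varpi^{\lceil l/(d-1)\rceil}\cO^n$. For $d>2$, the conjectured exponent $(n-s)/d$ therefore requires more cancellation than Lemma \ref{phase} detects.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BJZ} S.~Benelkourchi, B.~Jennane and A.~Zeriahi, \emph{Polya's inequalities, global uniform integrability and the size of plurisubharmonic lemniscates}, arXiv:math/0402096.

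\bibitem{BC} T.~Bloom and J.-P.~Calvi, \emph{On the multivariate transfinite diameter}, Ann. Polon. Math. \textbf{72} (1999), 285--305.

\bibitem{CM} L.~Cerlienco and M.~Mureddu, \emph{From algebraic sets to monomial linear bases by means of combinatorial algorithms}, Discrete Math. \textbf{139} (1995), 73--87.

\bibitem{Cluckers} R.~Cluckers, \emph{From cell decomposition to motivic integration, Hensel minimality, and point counting}, arXiv:2610.09852.

\bibitem{CMN} R.~Cluckers, M.~Musta\c{t}\u{a} and K.~H.~Nguyen, \emph{Igusa's conjecture for exponential sums: optimal estimates for nonrational singularities}, Forum Math. Pi \textbf{7} (2019), e3.

\bibitem{CN} R.~Cluckers and K.~H.~Nguyen, \emph{Combining Igusa's conjectures on exponential sums and monodromy with semicontinuity of the minimal exponent}, Algebra Number Theory \textbf{18} (2024); arXiv:2005.04197.

\bibitem{dFEM} T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

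\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{43} (1974), 273--307.

\bibitem{DR} L.~DeMarco and R.~Rumely, \emph{Transfinite diameter and the resultant}, J. Reine Angew. Math. \textbf{611} (2007), 145--161.

\bibitem{FRR} B.~Felszeghy, B.~R\'ath and L.~R\'onyai, \emph{The lex game and some applications}, J. Symbolic Comput. \textbf{41} (2006), 663--681.

\bibitem{GH} I.~Glazer and Y.~I.~Hendel, \emph{A lower bound on the analytic log-canonical threshold over local fields of positive characteristic}, arXiv:2511.01270.

\bibitem{Igusa} J.~Igusa, \emph{Lectures on forms of higher degree}, Tata Institute of Fundamental Research, Bombay, 1978.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{Katz} N.~M.~Katz, \emph{Estimates for ``singular'' exponential sums}, Internat. Math. Res. Notices (1999), no.~16, 875--899.

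\bibitem{Nguyen} K.~H.~Nguyen, \emph{On a uniform bound for exponential sums modulo $p^m$ for Deligne polynomials}, arXiv:2111.11898.

\bibitem{NguyenLW} K.~H.~Nguyen, \emph{Uniform estimate of Lang-Weil type for counting points of schemes over finite rings}, arXiv:2610.01748.

\bibitem{NY} K.~H.~Nguyen and T.~Yasuda, \emph{On Igusa's conjectures for weighted homogeneous polynomials with isolated singularities}, arXiv:2610.12222.

\bibitem{RLV} R.~Rumely, C.~F.~Lau and R.~Varley, \emph{Existence of the sectional capacity}, Mem. Amer. Math. Soc. \textbf{145} (2000), no.~690.

\bibitem{WN} D.~Witt Nystr\"om, \emph{Transforming metrics on a line bundle to the Okounkov body}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 1111--1161.

\bibitem{Zaharjuta} V.~P.~Zaharjuta, \emph{Transfinite diameter, Chebyshev constants, and capacity for compacta in $\CC^n$}, Math. USSR-Sb. \textbf{25} (1975), 350--364.

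\end{thebibliography}

\end{document}
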